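\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fl}{\mathrm{fill}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}
\title{Model Structures and Univalent Universes in Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the whole Scott realizability topos carries a proper Quillen model structure, with the Sierpi\'nski object as interval and the monomorphisms as cofibrations, and that every fibration is classified by a fibrant univalent universe. The same holds for every nontrivial realizability topos with the interval $\nabla(2)$. For the Scott realizability topos we construct a second model structure, whose weak equivalences are detected by homotopy groups and whose $0$-types are the order-discrete objects. Both homotopy categories contain that of countable simplicial sets as a full subcategory. Finally, we prove that no model structure has the cofibrations of the first and the weak equivalences of the second.
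\end{abstract}
\maketitle

\section{Introduction}
This paper takes up the homotopy theory which de Jong and van Oosten \cite{dJvO} based on the Sierpi\'nski object $\Sigma$ of the Scott realizability topos $\RT(\mc S)$. Their Theorem~6.7 provides path objects which are internal categories with an involution. We obtain a \emph{Quillen model structure on the entire topos} (Theorem~\ref{model}), together with \emph{univalent universes} (Theorem~\ref{universe}). Both results hold in every realizability topos with a suitable interval, the Effective Topos included. The strongest earlier result of this kind that we know, due to Frumin and van den Berg \cite{FvdB}, is a model structure on the subcategory of fibrant objects.

After the preliminaries (section 2) we prove our main tool, a recursion principle for paths (section 3). We then treat fibrations (section 4), universes (section 5) and the model structure (section 6). In section 7 we return to $\RT(\mc S)$. There we find a second model structure, in which the order-discrete objects are exactly the $0$-types (Theorem~\ref{local}), and we show that the two structures cannot be merged (Theorem~\ref{nomerge}).

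\section{Preliminaries}
We work in ZFC. Let $\mc A$ be a partial combinatory algebra and $\mc E=\RT(\mc A)$, with the usual adjunction $\Gamma\dashv\nabla$; we write $\mc S$ for Scott's graph model. We use the following facts, for which see \cite{vO}.

The partitioned assemblies are projective, are closed under finite limits, and cover every object. Hence the fibres of a map between partitioned assemblies satisfy the axiom of choice in the internal logic. If $P$ is partitioned, a morphism from $P$ to $X=(|X|,\sim)$ is represented, and determined, by a function $|P|\to|X|$, and $X^P$ can be presented on the set $|X|^{|P|}$ with pointwise equality (\cite{dJvO}, Lemma~2.1). A $\neg\neg$-stable formula is valid as soon as it holds at all global points.

Most arguments are given in the internal language, where we speak of sets and elements. A \emph{partial element} of $X$ is a subset $v$ with at most one element. We write $v\dn$ if $v$ is inhabited, and then identify $v$ with its element. The set of partial elements is $\widetilde X$.

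\begin{defi}
A partitioned assembly $J$ is \emph{connected} if it is nonempty and every morphism $J\to 1+1$ is constant. An \emph{interval} is a connected partitioned assembly $I$ with two distinct points $0$ and $1$.
\end{defi}

For connected $J$ we have $(1+1)^J\cong 1+1$, and so $N^J\cong N$. Together with choice over $J$ this gives
\begin{equation}\label{conn}
\forall j{:}J\,(\varphi(j)\vee\psi(j))\;\to\;\forall j\,\varphi(j)\vee\forall j\,\psi(j).
\end{equation}

\begin{exa}
The Sierpi\'nski object $\Sigma$, in which $0$ is realized by $\emptyset$ and $1$ by $\{1\}$, is an interval in $\RT(\mc S)$. For every nontrivial $\mc A$, the object $\nabla(2)$ is an interval in $\RT(\mc A)$.
\end{exa}

Fix an interval $I$. We need a notion of smallness, of the kind familiar from \cite{JM}. Let $\lambda$ be an uncountable regular cardinal exceeding the sizes of $\mc A$ and $|I|$. Let $Q$ be $\nabla$ of the set of partitioned assemblies whose underlying set is an ordinal below $\lambda$, and let $(P_q)_{q\in Q}$ be the tautological family, so that $(q,p)$ has the realizer which $p$ has in $q$. Each $P_q$ satisfies choice. Internally, a set is \emph{small} if it is a quotient of some $P_q$, and $\mc P_s(X)$ is the set of small subsets of $X$.

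\begin{lem}\label{small}
Finite sets and $I$ are small, and any given family consists of small sets if $\lambda$ is large enough. Subsets and small sums of small sets are small. If $\lambda$ is inaccessible, so are small products of small sets.
\end{lem}
\begin{proof}
Consider a map of assemblies whose underlying function has fibres of size below $\lambda$. Pull it back to a partitioned cover of the codomain, and cover the domain by pairs (element, realizer). The result is a pullback of $(P_q)$, so the original map has small fibres. This gives the first sentence, since every map is covered by a map of assemblies. It also gives the claim on subsets, since subobjects of assemblies are assemblies.

By choice over $P_q$, a small sum of small sets is a quotient of some $\sum_{p\in P_q}P_{q'(p)}$, and a small product is a subquotient of some $\prod_{p\in P_q}P_{q'(p)}$. As families indexed by $(q,q')$ these are maps of assemblies. Their fibres have size below $\lambda$, by regularity and inaccessibility respectively.
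\end{proof}

Let $\Theta=\nabla(\lambda)$, with the $\neg\neg$-stable relations $<$ and $\leq$.

\begin{lem}\label{ordinals}
Internally, $<$ is well-founded. If $T$ is small and $\forall t{:}T\,\exists\alpha{:}\Theta\,\varphi(t,\alpha)$, then there is $\beta\in\Theta$ with $\forall t\,\exists\alpha<\beta\,\varphi(t,\alpha)$.
\end{lem}
\begin{proof}
Suppose $r$ realizes that a predicate on $\Theta$ is progressive. The recursion theorem gives, uniformly in $r$, an element $g$ with $gx\simeq rg$ for all $x$. By induction on $\beta<\lambda$, the element $rg$ is defined and realizes the predicate at $\beta$.

For the second claim, cover $T$ by some $P_q$ and choose witnesses $P_q\to\Theta$. Since $\lambda$ is regular, the strict supremum is a function $\Gamma(\sum_q\Theta^{P_q})\to\lambda$. Its transpose supplies $\beta$, because $<$ is $\neg\neg$-stable.
\end{proof}

\section{Recursion along paths}
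The inductive families of this section are Swan's W-types with reductions \cite{Swan}, and their existence in realizability toposes is due to him. Filtering such types by well-founded sizes is a technique of \cite{FPS}. What we add is that one can recurse not only on their elements, but also on their paths. We include a construction, as we need to know when two terms are equal.

\begin{lem}\label{V}
For every object $L$ there are an object $V$ and a map $c\colon L\times\mc P_s(V)\times\widetilde V\to V$ such that:
\begin{enumerate}
\item if $v\dn$ then $c(l,x,v)=v$;
\item if $c(l,x,v)=c(l',x',v')$, then $(l,x,v)=(l',x',v')$ or $v\dn$ or $v'\dn$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof, an algebra is a set with an operation satisfying (1). Let $W$ be the set of well-founded trees with nodes $(l,q,q')\in L\times Q\times Q$ of arity $P_q+P_{q'}$; it exists in any topos with a natural numbers object \cite{MP}. In an algebra $Z$ we evaluate trees by recursion. A tree has a value if all its immediate subtrees have one and those indexed by $P_{q'}$ have the same one. The value is then $c(l,x,v)$, where $x$ and $v$ are the sets of values at $P_q$ and at $P_{q'}$.

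By choice over $P_q$ and $P_{q'}$, the values form a subalgebra of $Z$, which is a subquotient of $W$. Let $V$ be the least subalgebra of the internal product of all algebras carried by subquotients of $W$. It has a homomorphism to every algebra, and only one, since it has no proper subalgebra.

For (2), let $D=L\times\mc P_s(V)\times\widetilde V$ and $D_0=\{(l,x,v)\mid v\dn\}$. Let $Z$ be the set of pairs $(z,E)$ with $z\in V$ and $D_0\subseteq E\subseteq D$. For a triple $(l,x,v)$ over $Z$, with image $d\in D$, put
\[
c(l,x,v)=\Bigl(c(d),\;D_0\cup\{d\}\cup\bigcup\{E\mid (z,E)\in v\}\Bigr).
\]
This makes $Z$ an algebra and $Z\to V$ a homomorphism. So the homomorphism $V\to Z$ has the form $z\mapsto(z,E_z)$. If $c(d)=c(d')$ then $d'\in E_{c(d')}=E_{c(d)}$. By the displayed formula, $d'\in D_0$ or $d'=d$ or $d\in D_0$.
\end{proof}

Suppose $L$ has a point $*$. By (2), the maps $l\mapsto c(l,\emptyset,\emptyset)$ and $x\mapsto c(*,x,\emptyset)$ embed $L$ and $\mc P_s(V)$ in $V$. As in set theory, pairs of elements of $V$, and functions from small subsets of $V$ to $V$, then have injective codes in $V$.

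\begin{defi}
A \emph{signature} in $\mc E$ consists of an object $O$ of sorts, an object $A$ of labels, and for $a\in A$: a sort $o(a)$, a set $B_a$ of argument places with sorts $o(a,b)$, and a partial element $\varrho_a$ of $B_a$, of sort $o(a)$ when defined. We say that $a$ \emph{reduces} if $\varrho_a\dn$. An \emph{algebra} is a map $R\to O$ with operations
\[
c_a\colon\textstyle\prod_{b\in B_a}R_{o(a,b)}\to R_{o(a)}
\]
such that $c_a(t)=t(\varrho_a)$ whenever $a$ reduces.

The \emph{$J$-th power} of the signature has sorts $O^J$ and labels $A^J$. The argument places of $a=(a_j)_j$ are the elements of $\prod_jB_{a_j}$, sorts are assigned pointwise, and $\varrho_a=(\varrho_{a_j})_j$ is defined when every $a_j$ reduces.
\end{defi}

\begin{prop}\label{recursion}
Every signature has an algebra $R$ with the following properties.
\begin{enumerate}
\item If $c_a(t)=c_{a'}(t')$, then $(a,t)=(a',t')$ or $a$ reduces or $a'$ reduces.
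\item Let $J$ be a connected partitioned assembly and $K$ an algebra for the $J$-th power of the signature. There is a unique map $h\colon R^J\to K$ over $O^J$ with
\[
h\bigl((c_{a_j}(t_j))_j\bigr)=c_a\bigl(b\mapsto h((t_jb_j)_j)\bigr).
\]
\end{enumerate}
In particular, taking $J=1$, the algebra $R$ is initial.
\end{prop}
\begin{proof}
Take $\lambda$ so large that all $B_a$ are small, and apply Lemma~\ref{V} to $L=A+\sum_aB_a+1$. For $t\colon B_a\to V$ put $c_a(t)=c(a,\mathrm{graph}(t),t(\varrho_a))$. Let $(R_o)_{o\in O}$ be the least family of subsets of $V$ closed under these operations. Then (1) holds. Define subsets of $R=\sum_oR_o$ by recursion on $\beta\in\Theta$:
\begin{equation}\label{filtration}
R_{<\beta}=\bigcup_{\alpha<\beta}R_\alpha,\qquad R_\beta=\{c_a(t)\mid t\text{ takes values in }R_{<\beta}\}.
\end{equation}
They increase with respect to $\leq$. Their union is a subalgebra by Lemma~\ref{ordinals}, so it is $R$.

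Let $H\subseteq R^J\times_{O^J}K$ be the least relation closed under the rule
\[
\frac{H\bigl((t_jb_j)_j,\,k(b)\bigr)\quad\text{for all }b\in\prod_jB_{a_j}}{H\bigl((c_{a_j}(t_j))_j,\,c_a(k)\bigr)}.
\]
The graph of any map as in (2) contains $H$. So it suffices to show that $H$ is single-valued and total. Note that if $a\in A^J$ reduces, the conclusion of the rule is one of its premises.

We prove by induction on $H(w,x)$ that $x$ is the only value of $H$ at $w$. So let $H(w,x)$ be derived using $(a,t,k)$, from premises which have this property. By a second induction we show that $H(w',x')$ and $w'=w$ imply $x'=x$. Let $H(w',x')$ be derived using $(a',t',k')$, and suppose $w'=w$. By (1) and \eqref{conn} there are three cases.
\begin{itemize}
\item If $(a,t)=(a',t')$, then $k=k'$ by the first induction hypothesis, so $x=x'$.
\item If $a$ reduces, then $H(w,x)$ is one of its own premises, and the first induction hypothesis applies to it.
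\item If $a'$ reduces, then $H(w',x')$ is one of its own premises, and the second induction hypothesis applies to it.
\end{itemize}

By choice over $J$, every $w\in R^J$ lies in $\prod_jR_{\beta_j}$ for some $\beta\in\Theta^J$. Fix a point $j_0$ of $J$. We show by induction on $\beta_{j_0}$ that $H$ has a value at every such $w$. Choose $a_j$ and $t_j$ with $w_j=c_{a_j}(t_j)$ and $t_j$ taking values in $R_{<\beta_j}$. Given $b\in\prod_jB_{a_j}$, choose $\alpha_j<\beta_j$ with $t_jb_j\in R_{\alpha_j}$. As $\alpha_{j_0}<\beta_{j_0}$, the relation $H$ has a value at $(t_jb_j)_j$. This value is unique, so it is a function $k(b)$ of $b$, and the rule applies.
\end{proof}

\section{Fibrations}
The contents of this section are standard in cubical type theory. We follow the internal approach of Orton and Pitts \cite{OP}, and fill boxes from an arbitrary point of the interval as in \cite{ABC}. The homotopical lemmas go back to \cite{GS,FvdB}.

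An \emph{extension structure} on $T$ is a retraction of $T\to\widetilde T$. A map $X\to Y$ is a \emph{trivial fibration} if it has the right lifting property with respect to all monos; equivalently, if there is a global family of extension structures on its fibres. Every map factors as a mono followed by a trivial fibration, through $\sum_y\widetilde{X_y}$.

\begin{defi}
A \emph{line} is a family of sets $(T_i)_{i\in I}$. A \emph{box} in it is a triple $(r,\varphi,t)$, where $r\in I$, $\varphi\in\Omega$, and $t$ is a section defined on $\{i\mid i=r\vee\varphi\}$. A \emph{Kan structure} is a function which extends every box to a total section, its \emph{filler}. A map $p\colon X\to Y$ is a \emph{fibration} if there is a global family of Kan structures on the lines $(X_{\gamma i})_i$, for $\gamma\in Y^I$. A map is \emph{anodyne} if it has the left lifting property with respect to all fibrations.
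\end{defi}

A Kan structure amounts to extension structures on the fibres of all the evaluations $\prod_iT_i\to T_r$. Trivial fibrations are fibrations. Fibrations are closed under pullbacks, composites and retracts, and by \eqref{conn} under finite sums. If $p$ is a fibration and $B'\subseteq B$, then
\begin{equation}\label{leibniz}
X^B\to X^{B'}\times_{Y^{B'}}Y^B
\end{equation}
is a fibration: fill separately at each $b\in B$, with $\varphi$ replaced by $\varphi\vee b\in B'$.

We shall often \emph{realign} a structure. Suppose $k$ is a Kan structure on a line and $k'$ is a partial element of the set of Kan structures. Given a box $(r,\varphi,t)$, apply $k$ to the box with formula $\varphi\vee k'\dn$ which is made of $t$ and $k'(r,\varphi,t)$. This defines a Kan structure which equals $k'$ when $k'\dn$. The same works for extension structures.

\begin{rem}\label{compare}
If $I$ is a lattice with bounds $0$ and $1$, as $\Sigma$ and $\nabla(2)$ are, it suffices to have fillers for $r=0$ and $r=1$. To find the value at $s$ of a filler for a general box, fill first along $j\mapsto r\wedge(s\vee j)$ from $j=1$ to $j=0$, and then along $j\mapsto s\wedge(r\vee j)$ from $j=0$ to $j=1$. Both paths are constant if $s=r$, so both times we can use the formula $\varphi\vee s=r$. Hence our fibrations are those of \cite{FvdB}, for the dominance $\Omega$.
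\end{rem}

For $f\colon T\to T'$ and $a\in T'$, let
\[
H_f(a)=\{(t,w)\in T\times T'^I\mid w0=ft,\ w1=a\}.
\]
An \emph{equivalence structure} on $f$ is a family of extension structures on the sets $H_f(a)$. We write $\Eq(T,T')$ for the set of maps equipped with one.

\begin{lem}\label{closure}
There are operations producing a Kan structure
\begin{enumerate}
\item on $(T_i)$, from one on $(T'_i)$ and elements of $\Eq(T_i,T'_i)$;
\item on $(\sum_{t\in T_i}T'_{i,t})$ and on $(\prod_{t\in T_i}T'_{i,t})$, from one on $(T_i)$ and one on $(T'_{i,t_i})$ for each $t\in\prod_iT_i$;
\item on $(\{w\in T_i^I\mid w0=x_i,\ w1=y_i\})$, from one on $(T_i)$, where $x,y\in\prod_iT_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f_i$ be the given maps. For a box $(r,\varphi,t)$, let $a$ be the filler of its image. For each $i$, the pair of $t_i$ and the constant path is a partial element of $H_{f_i}(a_i)$. Extend it and take the first component.

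(2) For the sum, fill the first component and then the second. Let $(r,\varphi,f)$ be a box in the product. Given $s\in I$ and $a\in T_s$, let $\bar a$ be the filler of $(s,\bot,a)$. Fill the box $(r,\varphi,i\mapsto f_i\bar a_i)$ in $(T'_{i,\bar a_i})$ and evaluate at $s$. The result lies in $T'_{s,a}$, and equals $f_sa$ if $s=r\vee\varphi$.

(3) Fill at each $j\in I$, using the formula $\varphi\vee j=0\vee j=1$.
\end{proof}

By (2), the dependent product of a fibration along a fibration is a fibration. By adjointness, \emph{anodyne maps are stable under pullback along fibrations}.

A homotopy is a map $X\times I\to Z$. If $Z$ is fibrant, homotopy is an equivalence relation on maps into $Z$, because three sides of a square can be filled to obtain the fourth. We write $[X,Z]$ for the set of classes. A trivial fibration has a section, which is a fibrewise homotopy inverse.

\begin{lem}\label{hequiv}
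Let $X\to B$ and $Y\to B$ be fibrations and let $f\colon X\to Y$ be a map over $B$.
\begin{enumerate}
\item If $f$ is a fibration and a homotopy equivalence over $B$, it is a trivial fibration.
\item The maps $f_b\colon X_b\to Y_b$ have a global family of equivalence structures if and only if $f$ is a homotopy equivalence over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
We work over $B$. For (1), let $g$ be a homotopy inverse. Lifting a homotopy from $fg$ to the identity gives a section $s$ homotopic to $g$, and so a homotopy $G$ from $sf$ to the identity. For $x\in X$ and $j\in I$, consider the box over the path $i\mapsto fG(x,i)$ which is $sfx$ at $i=0$, is $sfG(x,i)$ if $j=0$, and is $G(x,i)$ if $j=1$. Evaluating its filler at $i=1$ gives a path $G'(x,-)$ from $sfx$ to $x$ within a fibre of $f$. Now a partial element $x$ of $X_y$ is extended by filling the box $(0,x\dn,G'(x,-))$, with value $sy$ at $0$, and evaluating at $1$.

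For (2), let $M=\sum_{y}H_f(y)=X\times_YY^I$. The projection $M\to X$ is a trivial fibration, with a section given by constant paths. The projection $M\to X\times Y\to Y$ is a fibration by \eqref{leibniz}, and its composite with this section is $f$. So $f$ is a homotopy equivalence if and only if $M\to Y$ is one, and by (1) this means that $M\to Y$ is trivial.
\end{proof}

\section{Univalent universes}
Univalent universes in realizability have been obtained by passing to other categories: cubical assemblies \cite{Uemura}, the higher effective topos of Anel, Awodey and Barton \cite{AAB}, or Maruyama's higher realizability toposes \cite{Mar1,Mar2}. We construct them in $\mc E$ itself. The usual method \cite{LOPS} needs a right adjoint to $(-)^I$; Proposition~\ref{recursion} takes its place.

The glueing construction below is that of Cohen, Coquand, Huber and M\"ortberg \cite{CCHM}. Inductively generated cubical universes occur in the operational semantics of \cite{AFH}, and the idea of completing one given fibration to a univalent one is from \cite{vdBM}.

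\begin{defi}
A fibration $\El\to U$ is \emph{univalent} if the map
\[
\textstyle\sum_{u,u'\in U}\Eq(\El(u'),\El(u))\to U,\qquad (u,u',e)\mapsto u
\]
is a trivial fibration.
\end{defi}

In view of Lemma~\ref{hequiv}, this is the usual requirement that the types equivalent to a given one form a contractible space.

\begin{thm}\label{universe}
Every fibration $p\colon X\to Y$ in $\RT(\mc A)$ is a pullback of a univalent fibration $\El\to U$ with $U$ fibrant.

If $\lambda$ is inaccessible and the fibres of $p$ are small, then $U$ can moreover be taken closed under sums, products and path sets. That is, the families
\[
\textstyle\sum_{t\in\El(u)}\El(u't),\qquad\prod_{t\in\El(u)}\El(u't),\qquad\{w\in\El(u)^I\mid w0=x,\ w1=y\},
\]
for $u\in U$, $u'\in U^{\El(u)}$ and $x,y\in\El(u)$, are pullbacks of $\El\to U$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{V} to $L=X+I+1$. We define a signature whose sorts are the subsets of $V$; for the second assertion we take only the small subsets. The labels are of the following kinds.
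\begin{enumerate}
\item[(a)] Each $y\in Y$ is a label of sort $X_y$, without arguments.
\item[(b)] For sorts $T,T'$, $e\in\Eq(T,T')$ and $\varphi\in\Omega$, there is a label of sort $T$. It has one argument of sort $T'$. If $\varphi$ holds it has a second argument, of sort $T$, to which it reduces.
\end{enumerate}
For the second assertion we add labels which never reduce. Their sorts are small by Lemma~\ref{small}, and are regarded as subsets of $V$ by coding.
\begin{enumerate}
\item[(c)] For sorts $T$ and $(T'_t)_{t\in T}$, there are labels of sorts $\sum_tT'_t$ and $\prod_tT'_t$. Each has one argument of sort $T$, and one of sort $T'_t$ for every $t\in T$.
\item[(d)] For a sort $T$ and $x,y\in T$, there is a label whose sort is the set of paths from $x$ to $y$. It has one argument of sort $T$.
\end{enumerate}
Let $U$ be the initial algebra and let $\El(u)$ be the sort of $u$. The labels (a) exhibit $p$ as a pullback of $\El\to U$. The labels (c) and (d) give the closure properties.

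\emph{The map $\El\to U$ is a fibration.} A sort of the $I$-th power of our signature is a line of subsets of $V$. Let $K$ assign to such a line its set of Kan structures. We make $K$ into an algebra. By \eqref{conn}, a path of labels is of a single kind. For kind (a) use that $p$ is a fibration, and for (c) and (d) use Lemma~\ref{closure}. For a path $(T_i,T'_i,e_i,\varphi_i)$ of kind (b), the arguments provide a Kan structure on $(T'_i)$ and, if $\forall i\,\varphi_i$, a Kan structure $k'$ on $(T_i)$. Apply Lemma~\ref{closure}(1) to the former, and realign the result with $k'$. This satisfies the reduction equation. Now Proposition~\ref{recursion}(2) gives a map $U^I\to K$, which is the required family of Kan structures.

\emph{It is univalent.} Let $u\in U$, and let $(u',f,e)$ be a partial element of $\sum_{u'}\Eq(\El(u'),\El(u))$, defined when $\varphi$. Here $f$ is the map and $e$ its equivalence structure. Let $G$ be the set of pairs $(a,t)\in\El(u)\times\widetilde V$ such that $t\dn\leftrightarrow\varphi$ and, if $\varphi$, then $t\in\El(u')$ and $ft=a$. For the second assertion, note that $G$ is small.

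The map $(a,t)\mapsto c(*,\{a\},t)$ from $G$ to $V$ is injective. Indeed, by Lemma~\ref{V}, if two pairs have the same image then they are equal or $\varphi$ holds; in the latter case the image is $t$, which determines $a$. So we identify $G$ with a sort. Let $g\colon G\to\El(u)$ be the first projection. If $\varphi$ holds, then $G=\El(u')$ and $g=f$.

An element of $H_g(a)$ is a path $w$ in $\El(u)$ ending at $a$ together with, if $\varphi$, some $t$ such that $(t,w)\in H_f(a)$. Suppose we have a partial element of $H_g(a)$, defined when $\psi$. If $\varphi$ holds, extend it by $e$ to $(t_1,w_1)\in H_f(a)$. We now have a path ending at $a$ which is defined when $\varphi\vee\psi$. Extend it to a path $w_2$ ending at $a$, by the Kan structure on the constant line $\El(u)$. Then $w_2$ and $t_1$ extend the given partial element. Thus $g$ has an equivalence structure; realigning it with $e$ gives a structure $e'$.

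Let $u''$ be the result of applying the label $(G,\El(u),(g,e'),\varphi)$ to $u$ and $u'$. Then $(u'',g,e')$ extends $(u',f,e)$, as required.

\emph{The object $U$ is fibrant.} For $\gamma\in U^I$ and $r,s\in I$, define $f_{\gamma,r,s}\colon\El(\gamma s)\to\El(\gamma r)$ by filling $(s,\bot,x)$ and evaluating at $r$. Over $U^I\times I\times I$, both evaluations out of $\prod_i\El(\gamma i)$ are trivial fibrations, and $f$ is a section of one followed by the other. So Lemma~\ref{hequiv} gives equivalence structures $e_{\gamma,r,s}$ on these maps. It also gives equivalence structures $e_u$ on the identities of the sets $\El(u)$. As $f_{\gamma,r,r}$ is the identity, we may assume after realigning that $e_{\gamma,r,r}=e_{\gamma r}$.

Let $(r,\varphi,\gamma)$ be a box in $U$, with value $u$ at $r$. For $s\in I$, consider the partial element of $\sum_{u'}\Eq(\El(u'),\El(u))$ which is $(\gamma s,f_{\gamma,r,s},e_{\gamma,r,s})$ if $\varphi$, and is $(u,\mathrm{id},e_u)$ if $s=r$. Extend it by univalence. The first components, as $s$ varies, form a filler.
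\end{proof}

If there are arbitrarily large inaccessible cardinals, every fibration therefore lies in a closed univalent universe. Applying the theorem repeatedly to $\El+U\to U+1$ gives a hierarchy of them. Inaccessibles are not used in the rest of the paper.

\begin{rem}
The universe has to depend on $p$, even for fibres of bounded size. Two global points of $U$ with a common realizer are joined by a path, so the fibres over them are homotopy equivalent. In $\RT(\mc S)$, the global fibres of a fibration thus have at most $\mathfrak c=2^{\aleph_0}$ homotopy types. But the subspaces of Baire space, in which all $\Sigma$-paths are constant, already have $2^{\mathfrak c}$.
\end{rem}

\section{A model structure on the whole topos}
The path objects of \cite{dJvO} are modelled on those of van Oosten for the Effective Topos \cite{vO2}. It is shown in \cite{dJvO}, Proposition~6.1, that $\Sigma$ cannot serve as the dominance in the framework of Frumin and van den Berg. It can serve as the interval, however, and then \cite{FvdB} gives a model structure on the fibrant objects. By Remark~\ref{compare}, the structure below extends that one.

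The factorization is an instance of Swan's small object argument \cite{Swan}. The passage from extension of fibrations to a model structure follows Sattler \cite{Sattler}.

\begin{prop}\label{factor}
Every map $f\colon X\to Y$ factors as an anodyne map $X\to R$ followed by a fibration.
\end{prop}
\begin{proof}
Take $Y$ as the object of sorts. Each $x\in X$ is a label of sort $fx$, without arguments. Each $(\gamma,r,\varphi,s)\in Y^I\times I\times\Omega\times I$ is a label of sort $\gamma s$. Its argument places are the $i\in I$ with $i=r\vee\varphi$, where $i$ has sort $\gamma i$, and it reduces to $s$ if $s$ is one of them. An algebra is precisely a factorization of $f$ together with Kan structures making the second map a fibration. Let $R$ be the initial algebra.

As fibrations are stable under pullback, it suffices to show that for a fibration $q\colon Z\to R$, every section over $X$ extends to $R$. Such a section makes $Z$ an algebra: fill a box first in $R$, and then along $q$. The map $q$ is a homomorphism, so the homomorphism $R\to Z$ is the required section.
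\end{proof}

Call $X\to Y$ a \emph{weak equivalence} if $[Y,Z]\to[X,Z]$ is bijective for every fibrant $Z$.

\begin{thm}\label{model}
For every interval in $\RT(\mc A)$, the monomorphisms, fibrations and weak equivalences form a proper cartesian Quillen model structure on $\RT(\mc A)$. In particular this holds for $\Sigma$ in $\RT(\mc S)$, and for $\nabla(2)$ in the Effective Topos.
\end{thm}
\begin{proof}
All three classes are closed under retracts, and the weak equivalences satisfy 2-out-of-3. Trivial fibrations are homotopy equivalences, hence weak equivalences. An anodyne map $X\to Y$ is monic, because $X\to\widetilde X$ extends along it. It is a weak equivalence, because it lifts against $Z\to1$ and $Z^I\to Z\times Z$ for fibrant $Z$.

Let $p\colon X\to Y$ be a fibration and a weak equivalence; we show that it is trivial. Take an anodyne map $Y\to Y'$ with $Y'$ fibrant. By Theorem~\ref{universe}, $p$ is classified by a map from $Y$ to a fibrant object $U$, and this map extends to $Y'$. So $p$ is the pullback of a fibration $p'\colon X'\to Y'$. The map $X\to X'$ is anodyne, being the pullback of $Y\to Y'$ along $p'$. Hence $p'$ is a weak equivalence between fibrant objects, and so a homotopy equivalence by the Yoneda lemma. By Lemma~\ref{hequiv} it is trivial, and therefore so is $p$.

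It follows that a monic weak equivalence factors as an anodyne map followed by a trivial fibration. It is a retract of the former, hence anodyne. The model category axioms now follow from our two factorizations.

Every object is cofibrant, which gives left properness. Anodyne maps and trivial fibrations are stable under pullback along fibrations, which gives right properness. The pushout product of monos is monic, and by \eqref{leibniz} it is anodyne if one of them is.
\end{proof}

\begin{rem}
We use $X^\Sigma$ in place of the path object $\mathsf P(X)$ of \cite{dJvO}. Contrary to part (1) of Theorem~6.7 there, $\mathsf P$ does not preserve products. The paths $(0,0),(0,1),(1,1)$ and $(0,0),(1,0),(1,1)$ in $\Sigma\times\Sigma$ are distinct, since reparametrization preserves the set of points visited. Yet all their projections are reparametrizations of the path $0,1$.
\end{rem}

\section{Homotopy groups and order-discrete objects}
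From now on $\mc E=\RT(\mc S)$ and $I=\Sigma$. Recall from \cite{dJvO} that $X$ is \emph{order-discrete} if $X\to X^\Sigma$ is an isomorphism, and that the order-discrete reflection is the object of path components. We extend this to higher dimensions, using the lifting criterion for weak equivalences of Dugger and Isaksen \cite{DI}.

Every sequence in $\mc S$ has the form $(U\overline n)_n$ for some $U$. So the disjoint union of countably many objects, with realizers tagged by numerals, is their coproduct. Thus $\mc E$ has countable colimits, $N=\coprod_n1$, and quantification over $N$ gives countable conjunctions.

Let $\Sigma_n=\{x_1\geq\dots\geq x_n\}\subseteq\Sigma^n$. This is a connected partitioned assembly on a chain of $n+1$ points, and a retract of $\Sigma^n$. The morphisms $\Sigma_m\to\Sigma_n$ are the monotone maps. Let $\Sing X$ be the simplicial object $(X^{\Sigma_n})_n$. For a countable simplicial set $K$, let $\|K\|$ be the colimit obtained by replacing each $\Delta^n$ by $\Sigma_n$.

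The functors $\Gamma$ and $(-)^{\Sigma_n}$ preserve finite limits, epis and countable coproducts, and hence all countable colimits. In particular
\begin{equation}\label{unit}
\Gamma\Sing\|K\|\cong K.
\end{equation}
The faces of $\Sigma_n$ intersect as those of $\Delta^n$ do, so $\|\partial\Delta^n\|$ is their union. Each $\Sigma_n$ is contractible, using $\wedge$. By induction, every union of at least one and at most $n$ of its faces is weakly equivalent to $1$. So horn inclusions are realized as anodyne maps.

\begin{defi}
A map $f$ of simplicial objects is a \emph{local equivalence} if for each $n$ the following holds internally: every commutative square from $\partial\Delta^n\to\Delta^n$ to $\Ex^\infty f$ has a diagonal for which the upper triangle commutes and the lower one commutes up to simplicial homotopy relative to $\partial\Delta^n$. A map $f$ in $\mc E$ is a local equivalence if $\Sing f$ is one. The objects $\pi_0X$ and $\pi_n(X,x)$ are those of $\Ex^\infty\Sing X$, formed internally.
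\end{defi}

In Set, this condition characterizes the weak homotopy equivalences (\cite{DI}, Proposition~4.1). It says that countably many maps, built from a countable diagram by finite limits and countable colimits, are epi. \emph{An implication between statements of this form which holds in Set holds in every slice of $\mc E$.} Indeed, a small full subcategory closed under these operations embeds conservatively in its topos of sheaves for countable covers, by a functor preserving them; and the classifying topos of a countable geometric theory has enough points (\cite{MR}, Theorem~6.2.4).

We refer to this principle as \emph{transfer}. It shows that the local equivalences are the maps inducing isomorphisms on $\pi_0$ and, internally, on all $\pi_n(X,x)$. It also shows that they satisfy 2-out-of-3 and are closed under retracts. For $f\colon X\to Y$ write
\[
m_n(f)\colon X^{\Sigma_n}\to X^{\|\partial\Delta^n\|}\times_{Y^{\|\partial\Delta^n\|}}Y^{\Sigma_n}.
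\]
By transfer, if all $m_n(f)$ are epi then $f$ is a local equivalence. The converse holds if $f$ is a fibration, because $\Sing f$ then has horn fillers.

\begin{prop}\label{weislocal}
Every weak equivalence is a local equivalence.
\end{prop}
\begin{proof}
For a trivial fibration all $m_n$ are split epi. Every anodyne map is a retract of a map $X\to R$ as in Proposition~\ref{factor}, so it suffices to treat these. We use the filtration \eqref{filtration}. Let $B$ be the set of boxes $b=(\gamma,r,\varphi,t)$ in $R$, and let $B_\beta$ consist of those with values in $R_{<\beta}$. Then $R_\beta=X\cup\fl(B_\beta\times\Sigma)$.

We claim that $\fl(b,s)\in R_\alpha$ implies $s=r\vee\varphi\vee b\in B_\alpha$. By Proposition~\ref{recursion}(1), the only case to consider is that $\fl(b,s)$ equals a reducing term $\fl(b',s')$ with $b'\in B_\alpha$. But then it lies in $R_{<\alpha}$, and the claim follows by induction on $\alpha$.

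Consequently the inverse image of $X\cup R_{<\beta}$ in $B_\beta\times\Sigma$ is
\[
C=\{(b,s)\mid s=r\}\cup(B'\times\Sigma),\qquad B'=\{b\in B_\beta\mid\varphi\vee\exists\alpha<\beta\;b\in B_\alpha\}.
\]
Again by Proposition~\ref{recursion}(1), two elements of $B_\beta\times\Sigma$ with the same image are equal or both lie in $C$. So $X\cup R_{<\beta}\to R_\beta$ is a pushout of $C\to B_\beta\times\Sigma$.

The functor $\Sing$, applied fibrewise over $\Theta$, preserves this description, and $\Sing\Sigma$ is simplicially contractible. In simplicial sets, if $\Delta$ is contractible, $E'\subseteq E$ and $r\colon E\to\Delta$, then $\mathrm{graph}(r)\cup(E'\times\Delta)\to E\times\Delta$ is a trivial cofibration. By transfer, $X\cup R_{<\beta}\to R_\beta$ is a local equivalence for all $\beta\in\Theta$.

Now we show by internal induction that $X\to R_\beta$ is a local equivalence. By \eqref{conn}, a simplex $\sigma$ of $X\cup R_{<\beta}$ lies in $X$ or in $R_{<\beta}$. In the second case choose $a\colon\Sigma_n\to\Theta$ with $a(x)<\beta$ and $\sigma x\in R_{a(x)}$. Let $\alpha$ be the maximum of $a$ on the $n+1$ vertices. By $\neg\neg$-stability, $a(x)\leq\alpha<\beta$ for all $x$, so $\sigma$ lies in $R_\alpha$.

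Hence any finitely many simplices lie together in $X$ or in one $R_\alpha$ with $\alpha<\beta$. A lifting problem for $\Ex^\infty$ involves only finitely many simplices. So the induction hypothesis shows that $X\to X\cup R_{<\beta}$ is a local equivalence, and then so is $X\to R_\beta$. The same finiteness argument applies to $R=\bigcup_\beta R_\beta$.
\end{proof}

\begin{thm}\label{local}\hfill
\begin{enumerate}
\item There is a right proper model structure on $\RT(\mc S)$ with the same fibrations as in Theorem~\ref{model}, whose weak equivalences are the local equivalences.
\item The object $\pi_0X$ is the order-discrete reflection of $X$, and all $\pi_n(X,x)$ are order-discrete. In the homotopy category of (1), the full subcategory of objects with trivial $\pi_n$ for all $n\geq1$ is equivalent to the category of order-discrete objects.
\item The functor $\|{-}\|$ embeds the homotopy category of countable simplicial sets fully and faithfully in the homotopy category of either model structure.
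\end{enumerate}
\end{thm}
\begin{proof}
(1) Define the cofibrations by lifting against the fibrations which are local equivalences. They include the anodyne maps. They also include the maps $P\times\|\partial\Delta^n\|\to P\times\Sigma_n$ for partitioned $P$, since $P$ is projective.

Given $X\to Y$, put $X_0=X$. Obtain $X_{k+1}$ from $X_k$ by attaching $P_{n,k}\times\Sigma_n$ for every $n$, where $P_{n,k}$ is a partitioned cover of the codomain of $m_n(X_k\to Y)$. Let $X_\omega$ be the union of the $X_k$. As $\Sing$ and finite limits commute with this union, all $m_n(X_\omega\to Y)$ are epi. Factor $X_\omega\to Y$ by Proposition~\ref{factor}. By Proposition~\ref{weislocal} and 2-out-of-3, this writes $X\to Y$ as a cofibration followed by a fibration which is a local equivalence.

The other factorization is Proposition~\ref{factor} itself. By the retract argument, a cofibration which is a local equivalence is anodyne. Right properness follows by transfer.

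(2) The object $\pi_0X$ is the coequalizer of $X^\Sigma\rightrightarrows X$, so every map from $X$ to an order-discrete object factors uniquely through it. A path in $\pi_0X$ lifts to a path $w$ in $X$, and $j\mapsto w(i\wedge j)$ joins $w0$ to $wi$. So the path is constant, and $\pi_0X$ is order-discrete.

For $\pi_n$ we may assume that $X$ is fibrant. Then $\pi_n(X,x)$ is a quotient of the set of based maps $\|\Delta^n/\partial\Delta^n\|\to X$, in which the endpoints of any path are identified. The same argument applies.

If $D$ is order-discrete, then $\Sing D$ is constant, and $D$ is fibrant and is its own path object. So the morphisms $X\to D$ in the homotopy category are the maps $\pi_0X\to D$. Moreover $X\to\pi_0X$ is a local equivalence exactly when the higher homotopy groups of $X$ are trivial.

(3) In both structures, $\|{-}\|$ sends monos to cofibrations, and $\Gamma\Sing$ sends fibrations to Kan fibrations. So $\|K\times\Delta^1\|$ is a cylinder for $\|K\|$. Let $X\to Z$ be a fibrant replacement. The morphisms $\|K\|\to X$ in the homotopy category are then the homotopy classes of maps from $K$ to the Kan complex $\Gamma\Sing Z$. By Proposition~\ref{weislocal}, $\Gamma\Sing X\to\Gamma\Sing Z$ is a weak homotopy equivalence. Now take $X=\|L\|$ and use \eqref{unit}.
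\end{proof}

\begin{exa}
Let $X$ be a countably based $T_0$-space, embedded in $\RT(\mc S)$ as in \cite{dJvO}. Then $\Gamma\Sing X$ is the nerve of its specialization order. So the global elements of $\pi_n(X,x)$ form the $n$-th homotopy group of that nerve. For the four-point space with two points lying below two others we get $\Gamma\pi_1(X,x)=\mathbb Z$.
\end{exa}

\subsection{The two structures cannot be merged}
For simplicial sheaves on a site, the monos and the local equivalences belong to a single model structure. We show that in $\RT(\mc S)$ they do not.

\begin{prop}\label{LS}
For every object $X=(|X|,\sim)$ there is a subset $|X_0|\subseteq|X|$ of size at most $2^{\mathfrak c}$ such that the inclusion of $X_0=(|X_0|,\sim)$ is a local equivalence.
\end{prop}
\begin{proof}
Call the matrix $([x_k\sim x_l])_{k,l}$ the \emph{type} of a finite tuple $\vec x$ in $|X|$. There are at most $2^{\mathfrak c}$ types. Closing off in $\omega$ steps, we find $|X_0|$ of the required size such that for each $\vec x$ there is $\vec x'$ in $|X_0|$ of the same type, with $x'_k=x_k$ whenever $x_k\in|X_0|$.

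Let $K\subseteq L$ be finite simplicial sets, and let $M$ be the object of maps $(L,K)\to(\Sing X,\Sing X_0)$. It is a finite limit of objects $X^{\Sigma_n}$ and $X_0^{\Sigma_n}$. So it can be presented on the set of tuples with one entry for each vertex of each nondegenerate simplex of $L$, the entries for simplices of $K$ lying in $|X_0|$. The realizers for the existence of such a tuple depend only on its type.

The partitioned assembly $P$ of pairs $(\vec x,U)$, with $U$ such a realizer, covers $M$. Define $P\times\Sigma\to P$ by sending $(\vec x,U)$ to $(\vec x',U)$ at $0$ and to itself at $1$; it is tracked by a projection. The composite to $M$ is a homotopy, constant on $K$, which starts in $X_0$. So internally every element of $M$ is homotopic, relative to $K$, to a map into $\Sing X_0$. By transfer, the inclusion is a local equivalence.
\end{proof}

\begin{thm}\label{nomerge}
There is no model structure on $\RT(\mc S)$ in which every object is cofibrant and the weak equivalences are the local equivalences. In particular, the model structures of Theorems~\ref{model} and~\ref{local} are different.
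\end{thm}
\begin{proof}
Suppose there is one. Up to isomorphism, the objects $X_0$ of Proposition~\ref{LS} form a set. Choose fibrant replacements for them, and a cardinal $\mu$ bounding the sizes of the underlying sets of these. Since every object $B$ is cofibrant, it admits a local equivalence $f\colon B\to Z$ with $|Z|$ of size at most $\mu$. We construct an object which does not.

By a theorem of Erd\H os and Hajnal \cite{EH}, for each $d\in\mathbb N$ there is a graph $G_d$ with chromatic number greater than $\mu$ and no odd cycle of length at most $d$. Put $G_\infty=G_0$. Let $D$ be the convergent sequence $\mathbb N\cup\{\infty\}$, embedded as a partitioned assembly; being $T_1$, it is order-discrete. Let $P\to D$ be the partitioned assembly of all vertices of all $G_d$, a vertex of $G_d$ having the realizer of $d$. With the $\neg\neg$-stable adjacency relation, this is an internal family of graphs.

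Let $\mathrm{odd}(d)$ be the internal statement that $P_d$ has a closed walk of odd length. The sentence $\forall d\,\mathrm{odd}(d)$ is not valid. Otherwise, as $D$ is projective, a morphism $D\to N$ would select lengths of such walks. It would be continuous, hence bounded, whereas its value at each finite $d$ exceeds $d$.

Let $B$ be the quotient of $P$ which identifies vertices joined by a walk. Let $B'$ be the quotient of $P\times(1+1)$ which identifies $(v,k)$ and $(w,l)$, over $d$, if there is a walk from $v$ to $w$ whose length $n$ satisfies
\[
n\equiv k+l\pmod 2\quad\text{or}\quad\mathrm{odd}(d).
\]
We claim that $\Sing B'\to\Sing B$ is a covering: a simplex lifts uniquely once a lift of one vertex is given. A simplex of $B$ has the form $[p]$ with $p\colon\Sigma_n\to P$, and $p$ lies over a single $d$. By choice over $\Sigma_n$ and $N^{\Sigma_n}\cong N$, any other representative is joined to $p$ by walks of constant length. So the lifts of $[p]$ are the simplices $[p,k]$ with $k$ constant, and every lift of a vertex lies on one of them. If $[p,k]$ and $[p,l]$ agree at a vertex, then $k=l$ or $\mathrm{odd}(d)$, so they agree everywhere. This proves the claim. By transfer, a loop which is trivial in $\pi_1B$ lifts to a loop in $B'$.

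Now let $f\colon B\to Z$ be as above. The composite $P\to Z$ is represented by a function $|P|\to|Z|$, which colours each $G_d$ with at most $\mu$ colours. Choose in each $G_d$ adjacent vertices $v_d,w_d$ of the same colour. The map $D\times\Sigma\to P$ which sends $(d,0)$ to $v_d$ and $(d,1)$ to $w_d$ is tracked by a projection. It gives a family of loops in $B$, which $f$ sends to constant loops.

As $f$ is injective on $\pi_1$, these loops lift to loops in $B'$. So $[v_d,0]=[w_d,0]$ holds internally for all $d$. Hence either $\mathrm{odd}(d)$, or there is a walk of even length between the adjacent vertices $v_d$ and $w_d$, which again gives $\mathrm{odd}(d)$. Thus $\forall d\,\mathrm{odd}(d)$ is valid, a contradiction.
\end{proof}

\end{document}
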